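\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\OO}{\mathbf{0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\title[The Sharp Bonnesen-Style Inequality for the Entropy]{The Sharp Bonnesen-Style Inequality for the Entropy of Two-Spheres in Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a two-sphere in $\Real^N$ at normalized Hausdorff distance $d$ from the round spheres has entropy at least $\frac4e+\frac{2}{e}\,d^2/\log(K/d)$, where $K$ does not depend on $N$. In $\Real^3$ this holds for all closed surfaces. The inequality is optimal, including the factor $\frac2e$, up to the value of $K$.
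\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a \emph{surface}, by which we mean a connected, smooth, properly embedded, two-dimensional submanifold of $\Real^N$ for some $N\geq3$. Its \emph{Gaussian area} and its Colding-Minicozzi \emph{entropy} \cite{CMGen} are
$$
F[\Sigma]=\frac1{4\pi}\int_\Sigma e^{-\frac{|\xX|^2}{4}}\,d\mathcal H^2
\quad\mbox{and}\quad
\lambda[\Sigma]=\sup_{\yY\in\Real^N,\ \rho>0}F[\rho\Sigma+\yY].
$$
A \emph{round sphere} is a Euclidean sphere $S$ in a three-dimensional affine subspace. We write $\rho(S)$ for its radius. Its entropy is $\lambda_2=4/e\approx1.4715$. The deviation of a closed surface from roundness is measured by
$$
d(\Sigma)=\inf_S\frac{\dist_H(\Sigma,S)}{\rho(S)},
$$
where $\dist_H$ is the Hausdorff distance and $S$ ranges over the round spheres in $\Real^N$.

Bernstein and L.~Wang \cite{BW1} proved that round spheres uniquely minimize the entropy among closed surfaces in $\Real^3$, as conjectured by Colding-Ilmanen-Minicozzi-White \cite{CIMW}. In \cite{BW3} they showed that this is stable, and that
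\begin{equation}\label{BWEqn}
d(\Sigma)\leq C\left(\lambda[\Sigma]-\lambda_2\right)^{1/8}
\end{equation}
for closed surfaces in $\Real^3$. They interpret \eqref{BWEqn} as a Bonnesen-style inequality in the sense of Osserman \cite{Osserman}. S.~Wang \cite{SW1} extended the stability, without a rate, to hypersurfaces of every dimension. In higher codimension Colding-Minicozzi \cite{CMComp} conjecture that round spheres remain the non-flat self-shrinking surfaces of least entropy, and S.~Wang \cite{SW2} recently verified this among self-shrinkers diffeomorphic to $\mathbb S^2$.

In this note we find the optimal form of \eqref{BWEqn} and prove it for \emph{two-spheres}, that is, surfaces diffeomorphic to $\mathbb S^2$, of any codimension. For these we control the parametrized distance
$$
D(\Sigma)=\inf_{S,f}\ \sup_{p\in S}\frac{|f(p)-p|}{\rho(S)},
$$
where $f:S\to\Sigma$ ranges over diffeomorphisms. Clearly $d\leq D$, and comparison with very large spheres shows that both are at most $1$.

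\begin{thm}\label{MainThm}
There is a universal constant $K>1$ so that, for every $N\geq3$, every two-sphere $\Sigma\subset\Real^N$ satisfies
\begin{equation}\label{MainEqn}
\lambda[\Sigma]-\lambda_2\ \geq\ \frac2e\,\frac{D(\Sigma)^2}{\log\left(K/D(\Sigma)\right)}.
\end{equation}
With $d$ in place of $D$, the inequality holds for these surfaces and also for every closed surface in $\Real^3$.
\end{thm}

The right-hand side is understood to vanish when $D(\Sigma)=0$. Even in $\Real^3$, and even for the Hausdorff distance, only the value of $K$ can be improved.

\begin{thm}\label{SharpThm}
There are $k>0$ and two-spheres $\Sigma_h\subset\Real^3$, defined for small $h>0$, so that $d(\Sigma_h)/h\to\frac12$ as $h\to0$ and
$$
\lambda[\Sigma_h]-\lambda_2\ \leq\ \frac2e\,\frac{d(\Sigma_h)^2}{\log\left(k/d(\Sigma_h)\right)}.
$$
This remains true when $\Sigma_h$ is regarded as a surface in $\Real^N$.
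\end{thm}

In terms of the entropy deficit, the two proofs show that, as $\delta\to0$ and uniformly in $N$,
$$
\sup\left\{d(\Sigma)^2:\Sigma\subset\Real^N\mbox{ a two-sphere},\ \lambda[\Sigma]\leq\lambda_2+\delta\right\}
=\frac e4\,\delta\left(\log\frac1\delta-\log\log\frac1\delta+O(1)\right).
$$
In particular, the exponent in \eqref{BWEqn} may be raised to any number below $\frac12$, but not to $\frac12$. A similar logarithm occurs in Fuglede's work \cite{Fuglede} on nearly spherical domains in $\Real^3$.

We follow \cite{BW3} in running the mean curvature flow and bounding its speed by a blow-up argument. In higher codimension this requires us to exclude self-shrinkers of genus zero and small entropy, including non-compact ones, which do not lie in $\Real^3$. We do so in Section \ref{ShrinkerSec} by the strategy of \cite{SW2}, which plays a heat kernel bound against a bound on eigenvalue multiplicities. To obtain constants independent of $N$, we take limits in Hilbert space.

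The sharp inequality comes from following the flow backwards in time for as long as it is a graph of small slope over a round sphere. We expand the Gaussian area of this graph, in the spirit of \cite{Fuglede}, and estimate its height by duality. The estimate has a quartic term to spare, and this term pays for the distance travelled before the flow becomes graphical. The extremal surfaces have one outward and one inward logarithmic spike, at distance about $1/\log(1/d)$ from each other.

\begin{rem}
When $N\geq4$ we do not remove the assumption that $\Sigma$ is a two-sphere. Doing so would prove that $\lambda\geq\lambda_2$ for all closed surfaces in $\Real^N$, which to our knowledge is open.
\end{rem}

\section{Notation}
The letters $C$ and $c$ denote positive universal constants which may change from line to line. In particular, they never depend on $N$. We regard each $\Real^N$ as a coordinate subspace of the Hilbert space $\ell^2$, which does not change the entropy of a surface. Integrals are taken with respect to area unless another measure is indicated.

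A surface is \emph{planar} if each of its relatively compact open subsets embeds in $\mathbb S^2$. This property passes to locally smooth limits of multiplicity one. By Koebe's uniformization theorem, a planar surface is diffeomorphic to an open subset of $\mathbb S^2$.

A mean curvature flow $\{\Sigma_t\}$ is always parametrized by maps $X(\cdot,t)$ with $\partial_tX=\mathbf H$, and $A$ denotes its second fundamental form. For $t<s$ let
$$
\Phi_{\yY,s}(\xX,t)=\frac1{4\pi(s-t)}e^{-\frac{|\xX-\yY|^2}{4(s-t)}}.
$$
Huisken's monotonicity formula \cite{Huisken} is
\begin{equation}\label{HuiskenEqn}
\frac d{dt}\int_{\Sigma_t}\Phi_{\yY,s}=-\int_{\Sigma_t}\left|\mathbf H+\frac{(\xX-\yY)^\perp}{2(s-t)}\right|^2\Phi_{\yY,s}.
\end{equation}
So the entropy does not increase along the flow, and a flow of entropy less than $2$ stays embedded. Linear functions $u$ solve the heat equation on $\Sigma_t$. Hence the weighted form of \eqref{HuiskenEqn} (see \cite[Chapter 4]{Ecker}) gives
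\begin{equation}\label{MeanValueEqn}
|u(\yY)|\leq\int_{\Sigma_t}|u|\,\Phi_{\yY,s}\qquad\mbox{for }\yY\in\Sigma_s,\ t<s.
\end{equation}
We use these formulas only for flows with finite entropy and with curvature bounded on compact time intervals. Their proofs are the same in $\ell^2$ as in $\Real^N$.

A surface $\Gamma$ of finite entropy is a \emph{self-shrinker} if $\mathbf H+\frac12\xX^\perp=\OO$. On a self-shrinker we set
$$
r=\frac{|\xX|^2}4,\qquad d\gamma=\frac{e^{-r}}{4\pi F[\Gamma]}\,d\mathcal H^2,\qquad\cL=\Delta_\Gamma-\frac12\xX\cdot\nabla_\Gamma.
$$
Then $\gamma$ is a probability measure and $\cL$ is self-adjoint on $L^2(\gamma)$. One has $\cL\xX=-\frac12\xX$ and $\cL r=1-r$. Since $|\nabla r|^2\leq r$, integration by parts gives
\begin{equation}\label{MomentEqn}
\int r\,d\gamma=1\quad\mbox{and}\quad\int(r-1)^2d\gamma=\int|\nabla r|^2d\gamma\leq1.
\end{equation}
By an eigenvalue we mean one of $-\cL$. Eigenvalues are counted with multiplicity, and $0$ is included.

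\section{Planar Self-Shrinkers of Small Entropy}\label{ShrinkerSec}
By \cite[Corollary 1.2]{BW2}, a self-shrinker in $\Real^3$ with entropy below $\lambda_1=\lambda[\mathbb S^1\times\Real]\approx1.52$ is a plane or a round sphere. We need the following substitute in higher codimension. For closed $\Gamma$ with entropy at most slightly above $\lambda_2$, it is \cite[Theorem 1.1]{SW2}.

\begin{prop}\label{ShrinkerProp}
A planar self-shrinker $\Gamma\subset\Real^N$ with $\lambda[\Gamma]\leq\frac32$ is a plane or a round sphere of radius $2$ centered at $\OO$.
\end{prop}

The proof uses two lemmas. The supersolution in the first is that of \cite[Lemma 3.1]{SW2}. We gain by letting the time depend on the point before integrating.

\begin{lem}\label{CountLem}
A self-shrinker $\Gamma\subset\Real^N$ with $\lambda[\Gamma]\leq\frac32$ has discrete spectrum and at most six eigenvalues in $[0,\frac12]$.
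\end{lem}
\begin{proof}
For $\xX,\yY\in\Gamma$ and $q=e^{-t/2}$, set
$$
M_t(\xX,\yY)=\frac{F[\Gamma]}{1-q^2}\exp\left(\frac{2q\,\xX\cdot\yY-q^2|\xX|^2-q^2|\yY|^2}{4(1-q^2)}\right).
$$
From the formulas for $\cL\xX$ and $\cL r$ one computes
$$
(\partial_t-\cL_\xX)M_t=\frac{q^2|(\yY-q\xX)^\perp|^2}{4(1-q^2)^2}M_t\geq0,
$$
where the normal part is taken at $\xX$. Moreover,
$$
M_t(\xX,\yY)\,d\gamma(\yY)=\frac{1}{4\pi(1-q^2)}e^{-\frac{|\yY-q\xX|^2}{4(1-q^2)}}d\mathcal H^2(\yY)
$$
is an approximate identity as $t\to0$. So, for $0\leq\psi\in C_c^\infty(\Gamma)$, the function $\int M_t(\cdot,\yY)\psi(\yY)d\gamma(\yY)$ is a non-negative supersolution with initial value $\psi$. It dominates the Dirichlet solutions on an exhaustion of $\Gamma$, and hence their limit $e^{t\cL}\psi$. Thus the heat kernel of $\cL$ is at most $M_t$. On the diagonal,
$$
M_t(\xX,\xX)\leq\frac{3}{2(1-q^2)}e^{\frac{2qr}{1+q}}.
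$$
This is $\gamma$-integrable, so the spectrum is discrete.

Suppose that $u_1,\ldots,u_6$ are orthonormal eigenfunctions with eigenvalues in $(0,\frac12]$, and let $B=\sum u_i^2$. The function $r-1$ is either zero or an eigenfunction with eigenvalue $1$, and its norm is at most $1$ by \eqref{MomentEqn}. So the heat kernel is at least $1+qB+q^2(r-1)^2$ on the diagonal. That is, at every point and for every $q\in(0,1)$,
$$
B\leq b_q(r):=\frac{3}{2q(1-q^2)}e^{\frac{2qr}{1+q}}-\frac1q-q(r-1)^2.
$$
We claim that this implies $B<P(r):=1.6+3.75r+0.325r^2$.

On $[0,1]$ take $q=\frac25$, and on $[1,\frac52]$ take $q=\frac14$:
$$
b_{2/5}(r)=\tfrac{125}{28}e^{4r/7}-\tfrac52-\tfrac25(r-1)^2,\qquad b_{1/4}(r)=\tfrac{32}5e^{2r/5}-4-\tfrac14(r-1)^2.
$$
On the respective intervals $b_q''>0.65=P''$, so it suffices to check the endpoints:
\begin{align*}
b_{2/5}(0)&<1.57<P(0), & b_{2/5}(1)&<5.41<P(1),\\
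b_{1/4}(1)&<5.55<P(1), & b_{1/4}(\tfrac52)&<12.84<P(\tfrac52).
\end{align*}
For $r\geq\frac52$ take $q=1/m$ with $m=2r-1\geq4$. Then
\begin{align*}
b_q(r)&=\frac{3e}2\left(m+\frac m{m^2-1}\right)-m-\frac{(m-1)^2}{4m}\\
&\leq\frac{3e}2\left(m+\frac4{15}\right)-\frac{5m}4+\frac12\leq5.655r-1.24.
\end{align*}
This is less than $P(r)$, because $0.325r^2-1.905r+2.84$ has negative discriminant. The claim and \eqref{MomentEqn} now give $6=\int B\,d\gamma<\int P(r)\,d\gamma\leq6$, which is absurd.
\end{proof}

For closed $\Gamma$, the second lemma is a case of a theorem of M.~and T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHN}. We give a proof which needs no information about the ends of $\Gamma$. The use of the Borsuk-Ulam theorem to bound multiplicities goes back to S\'evennec \cite{Sevennec}.

\begin{lem}\label{NodalLem}
Let $\Gamma$ be a planar self-shrinker with discrete spectrum. If the eigenvalue $\frac12$ has multiplicity at least four, then there are at least three eigenvalues in $[0,\frac12)$.
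\end{lem}
\begin{proof}
Suppose instead that the eigenfunctions with eigenvalue below $\frac12$ are spanned by $1$ and $f$, where $f=0$ is allowed. Let $\mathbb S^3$ be the unit sphere of a four-dimensional space of eigenfunctions with eigenvalue $\frac12$. Each $u\in\mathbb S^3$ changes sign.

We first select a component of $\{u>0\}$. As $\Omega$ ranges over these components, any non-trivial linear combination of the functions $u1_\Omega$ has Rayleigh quotient $\frac12$. If it were orthogonal to $1$ and $f$, it would be an eigenfunction vanishing on $\{u<0\}$, contrary to unique continuation. So there are at most two components, and if there are two, then they have different values of $\int_\Omega uf\,d\gamma/\int_\Omega u\,d\gamma$. Let $\Omega(u)$ be the component for which this ratio is largest. Observe that $\Omega(u)\cap\Omega(-u)=\emptyset$.

We claim that if $u_i\to u$, then each compact subset of $\Omega=\Omega(u)$ lies in $\Omega(u_i)$ for large $i$. Let $\Omega'$ be the other component of $\{u>0\}$, if there is one. There are components $\Omega_i$ and $\Omega_i'$ of $\{u_i>0\}$ which eventually contain any given compact subset of $\Omega$ and $\Omega'$, respectively. As $\{u=0\}$ is a null set, the $\gamma$-measure of the rest of $\{u_i>0\}$ tends to zero. However, the functions of unit norm and Rayleigh quotient $\frac12$ are precompact in $L^2(\gamma)$, so the measure of any component is bounded below. Thus there are no further components when $i$ is large. If $\Omega'$ is absent or $\Omega_i=\Omega_i'$, then $\Omega(u_i)=\Omega_i$. Along the remaining indices, $1_{\Omega_i}\to1_\Omega$ and $1_{\Omega'_i}\to1_{\Omega'}$ almost everywhere. So the two ratios converge, and again $\Omega(u_i)=\Omega_i$ for large $i$. This proves the claim.

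Now identify $\Gamma$ with an open subset of $\mathbb S^2$. By the claim, there are finitely many closed sets $U_\alpha$ covering $\mathbb S^3$, and points $p_\alpha$, so that $p_\alpha\in\Omega(u)$ for all $u\in U_\alpha$. Let $Z(u)=\{p_\alpha:u\in U_\alpha\}$. This is a non-empty subset of $\Omega(u)$, and $Z(u')\subset Z(u)$ for $u'$ near $u$. Join the points of $Z(u)$ within $\Omega(u)$ and use the claim again. This gives finitely many closed sets $W_\beta$ covering $\mathbb S^3$, and finite connected piecewise geodesic graphs $Y_\beta\subset\mathbb S^2$, with
$$
Z(u)\subset Y_\beta\subset\Omega(u)\qquad\mbox{for all }u\in W_\beta.
$$
Choose an antipodally symmetric triangulation of $\mathbb S^3$ so fine that, for each simplex $\sigma$, those of the sets $\pm W_\beta$ which meet $\sigma$ have a common point $u_\sigma$. Let $Y_\sigma$ be the union of the $Y_\beta$ for which $W_\beta$ meets $\sigma$. It is connected, since each of these graphs contains $Z(u_\sigma)$. It is disjoint from $Y_{-\sigma}$, since $Y_{\pm\sigma}\subset\Omega(\pm u_\sigma)$. Also, it increases with $\sigma$.

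Let $\hat Y_\sigma$ be the complement of the component of $\mathbb S^2\setminus Y_\sigma$ containing $Y_{-\sigma}$. This is a connected polyhedron in $\mathbb S^2$ with non-empty connected complement, so it is contractible. It too increases with $\sigma$. As it is connected, contains $Y_\sigma$ and misses $Y_{-\sigma}$, it is disjoint from $\hat Y_{-\sigma}$. By induction over the skeleta, there is a continuous map $\mathbb S^3\to\mathbb S^2$ taking each $\sigma$ into $\hat Y_\sigma$. This map identifies no pair of antipodal points, contradicting the Borsuk-Ulam theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ShrinkerProp}]
If the linear span of $\Gamma$ had dimension at least four, then the eigenvalue $\frac12$ would have multiplicity at least four. Lemma \ref{NodalLem} would give seven eigenvalues in $[0,\frac12]$, contradicting Lemma \ref{CountLem}. So $\Gamma$ lies in a three-dimensional subspace and \cite[Corollary 1.2]{BW2} applies.
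\end{proof}

\section{A Curvature Estimate Independent of the Codimension}
In this section we adapt the blow-up argument of \cite[Section 3]{BW3}. Throughout we assume that the entropy is at most $1.49$. Any fixed number in $(\lambda_2,\frac32)$ would do.

\begin{lem}\label{TangentLem}
Let $\{\Sigma_t\}$ be a flow of planar surfaces in $\Real^N$ with entropy at most $1.49$. If the surfaces are closed, consider a tangent flow at the first singular time. If the flow is ancient, consider a blow-down. In either case a non-empty limit is, for $t<0$, a static plane or a shrinking round sphere, and the convergence is locally smooth with multiplicity one.
\end{lem}
\begin{proof}
By Brakke's compactness theorem and \eqref{HuiskenEqn}, such limits exist along subsequences and are self-similar \cite{Ilmanen1,Ilmanen2}. The time $-1$ slice is an integral varifold, stationary for $F$, with entropy less than $\frac32$. The link of any of its tangent cones is a geodesic network \cite{AA}. A junction or a multiple edge would have density at least $\frac32$, so the link is a single great circle. By Allard's theorem \cite{Allard}, the slice is smooth with multiplicity one. It is connected, since each component has Gaussian area at least $1$. By White's local regularity theorem \cite{White}, the convergence is smooth. Hence the slice is planar and Proposition \ref{ShrinkerProp} applies.
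\end{proof}

\begin{lem}\label{CompactLem}
Let $X_i:\mathbb S^2\times I_i\to\Real^{N_i}$ be flows with entropy at most $1.49$, where the $I_i$ exhaust an open interval $I$. Suppose that their curvatures are uniformly bounded on each compact subinterval, and that $X_i(p_i,t_0)$ is bounded for some $p_i\in\mathbb S^2$ and $t_0\in I$. Then, after orthogonal transformations of $\Real^{N_i}$, a subsequence converges, in the smooth pointed sense, to a flow of planar surfaces in $\ell^2$ with entropy at most $1.49$.
\end{lem}
\begin{proof}
The constants in the evolution inequalities for $|\nabla^mA|^2$ (see \cite{AB}) do not depend on the codimension, because normal vectors enter only through their inner products. So the interior estimates bound all $\nabla^mA$ uniformly on compact subintervals. The bound on $A$ also bounds the injectivity radius from below. Pass to a pointed Cheeger-Gromov limit $M$ of the metrics at time $t_0$, and pull the $X_i$ back to an exhaustion of $M$. These maps are bounded, with all their derivatives, on compact subsets of $M\times I$.

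Let $z_1,z_2,\ldots$ be dense in $M\times I$. By the Gram-Schmidt process we may arrange that $X_i(z_j)\in\Real^j$ whenever it is defined. A subsequence then converges at every $z_j$. By equicontinuity it converges locally uniformly in $\ell^2$, and by interpolation it converges smoothly.

The limit is a flow of complete, connected, planar, immersed surfaces, and the entropy bound persists by Fatou's lemma. At each time, intrinsic balls of a fixed small radius have area bounded below, while the preimage of a bounded set has finite area. So the immersions are proper. They are embeddings because the entropy is less than $2$.
\end{proof}

\begin{lem}\label{EternalLem}
A flow $\{\Sigma_t\}_{t\in\Real}$ of planar surfaces in $\ell^2$, with bounded curvature and entropy at most $1.49$, is flat.
\end{lem}
\begin{proof}
We first show that the flow spans a finite-dimensional space, by the dimension count of \cite{CMComp}. Let $V$ be a $k$-dimensional subspace of the span. Regard its elements as linear functions and define the quadratic forms
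$$
I_R(u)=R^{-2}\int_{\Sigma_{-R^2}}u^2e^{-\frac{|\xX|^2}{4R^2}}.
$$
The entropy bound gives $I_R(u)\leq CR^2\|u\|_{\ell^2}^2$. By \eqref{MeanValueEqn}, a linear function which vanishes at one time vanishes at all later times. So $I_R$ is positive definite for large $R$. For $\yY\in\Sigma_{-R^2}$, \eqref{MeanValueEqn} and the Cauchy-Schwarz inequality give
$$
u(\yY)^2\leq CI_{2R}(u)\,R^{-2}\int_{\Sigma_{-4R^2}}e^{-\frac{|\xX-\yY|^2}{6R^2}+\frac{|\xX|^2}{16R^2}}\leq CI_{2R}(u)\,e^{\frac{|\yY|^2}{10R^2}}.
$$
In the last step we completed the square and used the entropy bound. Thus an $I_{2R}$-orthonormal basis satisfies $\sum u_j(\yY)^2\leq Ce^{|\yY|^2/10R^2}$, and the trace of $I_R$ with respect to $I_{2R}$ is at most $C$. Hence $\det I_{2R}\geq(k/C)^k\det I_R$ for all large $R$. As $\det I_R=O(R^{2k})$, it follows that $k\leq4C$.

We may therefore apply Lemma \ref{TangentLem} to a blow-down about any point of the flow. If it were a shrinking sphere, then some $\Sigma_t$ would be closed, and the flow could not be eternal. So it is a plane. Then the monotone quantity in \eqref{HuiskenEqn}, centered at the chosen point, is identically $1$. So at earlier times the flow is self-similar and coincides with its blow-down. As the point was arbitrary, the flow is flat.
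\end{proof}

\begin{prop}\label{FlowProp}
Let $\Sigma\subset\Real^N$ be a two-sphere with $\lambda[\Sigma]\leq1.49$. After a translation and dilation, its maximal smooth flow is $\{\Sigma_t\}_{t\in[-1,0)}$, where $\Sigma_{-1}=\Sigma$, and it disappears at $\OO$ with Gaussian density $\lambda_2$. Moreover,
\begin{equation}\label{CurvEqn}
|A|^2\leq\frac C{\min\{1+t,-t\}},\qquad|X(p,t)-X(p,-1)|\leq C\sqrt{1+t},\qquad|X|\leq C.
\end{equation}
In particular, $\lambda[\Sigma]\geq\lambda_2$, with equality only if $\Sigma$ is round.
\end{prop}
\begin{proof}
By \cite{White}, at the first singular time there is a point with a non-flat tangent flow. By Lemma \ref{TangentLem}, this is a shrinking sphere. The convergence is smooth and the $\Sigma_t$ are connected, so the whole flow disappears at this point. This gives the normalization. The last assertion then follows from \eqref{HuiskenEqn}.

Suppose that no universal curvature bound holds. Then there are flows of two-spheres in $\Real^{N_i}$ with entropy at most $1.49$, smooth on closed intervals $[0,T_i]$, for which
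$$
Q_i=\max_{\mathbb S^2\times[0,T_i]}\min\{t,T_i-t\}|A|^2\to\infty.
$$
Translate a maximum point to the space-time origin and rescale so that $|A|=1$ there. Then $|A|^2\leq2$ for $|t|\leq Q_i/2$. Lemma \ref{CompactLem} gives a non-flat eternal limit, contradicting Lemma \ref{EternalLem}. The other two bounds follow by integrating $|\partial_tX|\leq\sqrt2|A|$.
\end{proof}

We call this the \emph{normalized flow} of $\Sigma$. From now on, $S$ is the sphere of radius $2$ centered at $\OO$ in $\Real^3\subset\Real^N$.

\begin{lem}\label{CloseLem}
Given $\sigma\in(0,1)$ and $\epsilon>0$, there is a $\delta_0>0$, independent of $N$, with the following property. If $\Sigma$ is a two-sphere with $\lambda[\Sigma]\leq\lambda_2+\delta_0$, then, after an orthogonal transformation, the slice $\Sigma_{\sigma-1}$ of its normalized flow is a normal graph over $\sqrt{1-\sigma}\,S$ with $C^1$ norm less than $\epsilon$.
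\end{lem}
\begin{proof}
Consider a sequence of normalized flows in $\Real^{N_i}$ whose entropies tend to $\lambda_2$. By \eqref{CurvEqn}, Lemma \ref{CompactLem} applies on $(-1,0)$. The limit surfaces are bounded and proper, hence closed, so the convergence takes place on all of $\mathbb S^2$. By \eqref{HuiskenEqn}, the limit is $\sqrt{-t}\,\Gamma$ for a closed self-shrinker $\Gamma\subset\ell^2$. Linear functions restrict to eigenfunctions on $\Gamma$ with eigenvalue $\frac12$, so $\Gamma$ spans a finite-dimensional space. By Proposition \ref{ShrinkerProp}, it is a round sphere. Since it is a limit of subsets of $\Real^{N_i}$, rotations tending to the identity move it into $\Real^{N_i}$. The lemma follows.
\end{proof}

\section{Graphs over the Round Sphere}
We identify a normal field along $S$ with a map $w=(u,v):S\to\Real\times\Real^{N-3}$. Its graph $\Sigma_w$ is parametrized by $p\mapsto\left((1+\frac{u}2)p,v\right)$ and has area element
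\begin{equation}\label{JacEqn}
J_w=a\sqrt{\det\left(I+a^{-1}\nabla w^{T}\nabla w\right)},\qquad a=\left(1+\tfrac u2\right)^2.
\end{equation}
Let $\cA$ be the space of maps $S\to\Real^{N-2}$ whose components are restrictions of affine functions. These are exactly the normal parts of the infinitesimal similarities of $\Real^N$. On $\cA$, the $C^1$ and $L^2$ norms are equivalent, uniformly in $N$. Write $w_0$ for the $L^2$ projection of $w$ to $\cA$, and let
$$
R(w)=\min_{z\in\cA}\|w-z\|_\infty,\qquad Q(w)=\int_S|\nabla w|^2-|w|^2.
$$
We also write $Q(\cdot,\cdot)$ for the associated bilinear form. The eigenvalues of $-\Delta_S$ are $\mu_k=k(k+1)/4$. As $\mu_2=\frac32$,
\begin{equation}\label{GapEqn}
Q(w)\geq\tfrac15\|w\|_{H^1}^2-C\|w_0\|_{L^2}^2.
\end{equation}

Let $Z_k$ be the kernel of the projection to the $k$-th eigenspace and $H_s$ the heat kernel of $S$. For small $t>0$, define the smoothed Green's function
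$$
G_t=\sum_{k\geq2}\frac{e^{-t\mu_k}}{\mu_k-1}Z_k=\int_t^\infty e^{s-t}\left(H_s-Z_0-e^{-s/2}Z_1\right)ds.
$$
For $s\leq1$ one has $H_s=(4\pi s)^{-1}e^{-\dist_S^2/4s}+O(1)$ and $|\nabla H_s|\leq Cs^{-3/2}e^{-\dist_S^2/8s}$. Therefore,
\begin{equation}\label{GreenEqn}
G_t(p,q)=\frac1{4\pi}\log\frac1{|p-q|^2+t}+O(1),\qquad|\nabla G_t|\leq\frac C{\sqrt{|p-q|^2+t}}.
\end{equation}

The following lemma determines both the constant and the second-order term in Theorem \ref{MainThm}.

\begin{lem}\label{EnergyLem}
Let $p_j\in S$, unit vectors $\eE_j\in\Real^{N-2}$ and weights $a_j>0$ be finite in number and satisfy
\begin{equation}\label{DualEqn}
\sum a_j=1,\qquad\sum a_j\eE_j=0,\qquad\sum a_j\,\eE_j\otimes p_j=0.
\end{equation}
Then, for $0<t\leq c$ and $\Lambda=\log(1/t)$,
$$
\sum_{i,j}a_ia_j\,(\eE_i\cdot\eE_j)\,G_{2t}(p_i,p_j)\leq\frac{\Lambda-2\log\Lambda}{8\pi}+C.
$$
\end{lem}
\begin{proof}
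Let $(p,\eE)$, $(p',\eE')$ and $(p'',\eE'')$ be independent samples of the $(p_j,\eE_j)$, drawn with probabilities $a_j$. Set
$$
\theta=\eE\cdot\eE',\qquad k_s=e^{-|p-p'|^2/s},\qquad E(s)=\mathbb E[\theta k_s].
$$
The Gaussian kernel is positive definite. So there is a map $\Psi_s$ from $S$ to a Hilbert space with $\Psi_s(p)\cdot\Psi_s(p')=k_s$. Its Lipschitz constant is at most $\sqrt{2/s}$, and $E(s)=|\sum a_j\eE_j\otimes\Psi_s(p_j)|^2\geq0$. By \eqref{GreenEqn}, the sum to be estimated equals $\frac1{4\pi}\int_t^1E(s)\frac{ds}s+O(1)$. Since $\mathbb E[\theta]=0$,
\begin{equation}\label{BetaEqn}
\beta(s):=\tfrac12-E(s)=\tfrac12\,\mathbb E\left[k_s(1-\theta)+(1-k_s)(1+\theta)\right]\geq0.
\end{equation}

We claim that
\begin{equation}\label{TwoScaleEqn}
E(s')\leq C\left(\beta(s)+\sqrt s\right)^2/s'\qquad\mbox{for all }s,s'>0.
\end{equation}
Fix $s$ and write $\beta=\beta(s)$. As $\sum a_j\eE_j=0$, we always have $E(s')\leq C/s'$, so we may assume $\beta\leq\frac18$. Call two points \emph{near} if $k_s>\frac12$, and \emph{far} otherwise. Near points are within $\sqrt s$ of each other. By \eqref{BetaEqn},
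$$
\mathbb E[1_{\rm near}(1-\theta)]+\mathbb E[1_{\rm far}(1+\theta)]\leq4\beta.
$$
The difference of these two expectations is $\mathbb P(\mbox{near})-\mathbb P(\mbox{far})$, so $\mathbb P(\mbox{far})\geq\frac12-2\beta\geq\frac14$. Also, the probability that $p,p'$ are far and $\theta\geq-\frac12$ is at most $8\beta$. Among any three unit vectors, two have inner product at least $-\frac12$. So $p,p',p''$ are pairwise far with probability at most $24\beta$. Hence there are $q_1,q_2\in S$ so that the $p_j$ which are far from both have total weight at most $96\beta$.

Let $\mathbf m$ be the sum of $a_j\eE_j$ over the $p_j$ near $q_2$. For any $1$-Lipschitz map $\Psi$ from $S$ to a Hilbert space,
\begin{align*}
\sum a_j\eE_j\otimes\Psi(p_j)&=\sum a_j\eE_j\otimes\left(\Psi(p_j)-\Psi(q_1)\right)\\
&=\mathbf m\otimes\left(\Psi(q_2)-\Psi(q_1)\right)+O(\beta+\sqrt s).
\end{align*}
Taking $\Psi(p)=p$ and using \eqref{DualEqn} shows that $|\mathbf m||q_2-q_1|\leq C(\beta+\sqrt s)$. Taking $\Psi=\sqrt{s'/2}\,\Psi_{s'}$ then gives \eqref{TwoScaleEqn}.

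Now let $\beta_0$ be the minimum of $\beta(s)$ on $[t,\Lambda^{-2}]$, and let $b=\beta_0+\Lambda^{-1}$. We have $E\leq\frac12-\beta_0$ on $[t,\Lambda^{-2}]$ and $E\leq\frac12$ on $[\Lambda^{-2},b^2]$. By \eqref{TwoScaleEqn}, $E(s)\leq Cb^2/s$ for $s\geq b^2$. Thus,
\begin{align*}
\int_t^1E(s)\frac{ds}s&\leq\left(\tfrac12-\beta_0\right)(\Lambda-2\log\Lambda)+\log(1+\beta_0\Lambda)+C\\
&\leq\tfrac12(\Lambda-2\log\Lambda)+C.
\end{align*}
Here we used that $\Lambda-2\log\Lambda\geq\Lambda/2$ and that $\log(1+x)-x/2$ is bounded above.
\end{proof}

Call $w$ \emph{balanced} if $\int_S(w\cdot z)J_w=0$ for all $z\in\cA$. For small $\delta>0$, set
\begin{equation}\label{ParamEqn}
L=\log\frac1\delta,\qquad L_*=L-\log L,\qquad\kappa=8\pi\sqrt{\frac{e\delta}{L_*}}.
\end{equation}
Note that $\kappa^2$ is comparable to $\delta/L$.

\begin{prop}\label{GraphProp}
There is a universal $\eta_0>0$ so that the following holds. Suppose that $w$ is smooth and balanced, $|w|\leq\eta_0$ and $|\nabla w|\leq\frac1{10}$. If $F[\Sigma_w]\leq\lambda_2+\delta$ for some $\delta\in(0,\eta_0]$, then $\|w\|_{H^1}^2\leq C\delta$ and
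$$
R(w)+\frac1{2\kappa}\int_S|\nabla w|^4\leq\sqrt{e\delta L_*}+C\kappa.
$$
\end{prop}
\begin{proof}
We have $F[\Sigma_w]=\frac1{4\pi}\int_Se^{-a-|v|^2/4}J_w$. By \eqref{JacEqn},
$$
J_w\geq a\sqrt{1+|\nabla w|^2/a}\geq a+\frac{|\nabla w|^2}2-\frac{|\nabla w|^4}{8a}.
$$
Also, $ae^{-a-|v|^2/4}=e^{-1}\left(1-\frac12u^2-\frac14|v|^2+O(|w|^3)\right)$. Hence,
\begin{equation}\label{ExpandEqn}
8\pi e\,\delta\geq Q(w)-\frac14\int_S|\nabla w|^4-C\|w\|_\infty\|w\|_{H^1}^2.
\end{equation}
As $w$ is balanced, $\|w_0\|_{L^2}^2=\int_S(w\cdot w_0)(1-J_w)$, and so $\|w_0\|_{L^2}\leq C\|w\|_\infty\|w\|_{H^1}$. For $\eta_0$ small, \eqref{GapEqn} and \eqref{ExpandEqn} therefore give $\|w\|_{H^1}^2\leq C\delta$. The gradient bound implies that $\|w\|_\infty^4\leq C\|w\|_{L^2}^2\leq C\delta$. So both $\|w_0\|_{L^2}^2$ and the last term of \eqref{ExpandEqn} are at most $C\delta^{5/4}\leq C\kappa^2$ in absolute value.

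Let $g:S\to\Real^{N-2}$ be smooth with $g_0=0$. At each point, either $|\nabla w|\leq2|\nabla g|$ or $|\nabla w|\leq2|\nabla(w-g)|$. As $|\nabla w|\leq\frac1{10}$, it follows that
$$
\tfrac54|\nabla w|^4\leq20|\nabla g|^4+\tfrac1{20}|\nabla(w-g)|^2.
$$
Write $Q(w)=2Q(w,g)-Q(g)+Q(w-g)$ and apply \eqref{GapEqn} to $w-g$. Then \eqref{ExpandEqn} yields
\begin{equation}\label{TestEqn}
2Q(w,g)+\int_S|\nabla w|^4\leq8\pi e\,\delta+Q(g)+20\int_S|\nabla g|^4+C\kappa^2.
\end{equation}

If $R(w)=0$, take $g=0$ and we are done. Otherwise, let $z\in\cA$ attain $R(w)$. Consider the functionals $z'\mapsto\eE\cdot z'(p)$ on $\cA$, where $|\eE|=1$ and $w(p)-z(p)=R(w)\eE$. Their convex hull contains zero, since otherwise a separating $z'$ could be used to improve $z$. So there are $p_j,\eE_j,a_j$ satisfying \eqref{DualEqn} with
$$
R(w)=\sum a_j\,\eE_j\cdot w(p_j).
$$
Take $t=\delta/L$ and $g=\kappa\sum a_jG_t(p_j,\cdot)\,\eE_j$. The gradient bound gives $|e^{t\Delta}w-w|\leq C\sqrt t\leq C\kappa$. By \eqref{DualEqn}, the part of $e^{t\Delta}w$ in $\cA$ contributes nothing to the following sum, and so
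$$
Q(w,g)=\kappa\sum a_j\,\eE_j\cdot(e^{t\Delta}w)(p_j)\geq\kappa R(w)-C\kappa^2.
$$
Here $\Lambda=L+\log L$, so $\Lambda-2\log\Lambda\leq L_*$. By Lemma \ref{EnergyLem},
$$
Q(g)=\kappa^2\sum_{i,j}a_ia_j(\eE_i\cdot\eE_j)G_{2t}(p_i,p_j)\leq\frac{\kappa^2L_*}{8\pi}+C\kappa^2=8\pi e\,\delta+C\kappa^2.
$$
Finally, \eqref{GreenEqn} and Minkowski's inequality give $\int_S|\nabla g|^4\leq C\kappa^4/t\leq C\kappa^2$. Substitute these three estimates into \eqref{TestEqn} and divide by $2\kappa$. As $8\pi e\delta/\kappa=\sqrt{e\delta L_*}$, the result follows.
\end{proof}

\begin{lem}\label{BalanceLem}
There is a universal $\eta>0$ so that if $|w'|\leq\eta$ and $|\nabla w'|\leq\frac1{20}$, then a similarity with ratio in $[\frac12,2]$ takes $\Sigma_{w'}$ to $\Sigma_w$, where $w$ is balanced, $|w|\leq\eta_0$ and
$$
\big|\max|\nabla w|-\max|\nabla w'|\big|\leq\tfrac1{40}.
$$
\end{lem}
\begin{proof}
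We minimize $\int_{\Sigma_{w'}}\dist(\xX,S')^2$ over round spheres $S'\subset\Real^N$. The value at $S$ is at most $C\eta^2$. Since $\dist(\cdot,S')$ is $1$-Lipschitz, any $S'$ which does at least as well satisfies $\dist(\cdot,S')\leq C\sqrt\eta$ on $S$. This forces $S'$ to tend smoothly to $S$ as $\eta\to0$. The convergence is uniform in $N$, because two round spheres lie in an affine subspace of dimension at most seven. So a minimizer exists, and a similarity close to the identity takes it to $S$. For $\eta$ small, the image of $\Sigma_{w'}$ is a graph $\Sigma_w$ with the stated bounds. Varying $S$ by an infinitesimal similarity with normal part $z\in\cA$ changes the integral at the rate $-2\int_S(w\cdot z)J_w$. So $w$ is balanced.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}
Let $\Sigma\subset\Real^N$ be a two-sphere and set $\delta=\lambda[\Sigma]-\lambda_2$. By Proposition \ref{FlowProp}, $\delta\geq0$, and $D(\Sigma)=0$ if $\delta=0$. Suppose first that $0<\delta\leq\delta_0$, where $\delta_0$ is a small universal constant. We use the notation \eqref{ParamEqn} and the normalized flow of $\Sigma$.

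Let $\eta$ be given by Lemma \ref{BalanceLem}. Fix a universal $\sigma\in(0,\frac12)$ with $\sqrt\sigma$ small compared to $\eta$, and then take $\delta_0$ small. By Lemma \ref{CloseLem} and \eqref{CurvEqn}, we may assume that:
\begin{itemize}
\item $\delta/L<\sigma$;
\item $\Sigma_{\sigma-1}$ is a graph over $S$ with gradient less than $\frac1{20}$;
\item $\Sigma_{s-1}$ lies within distance $\eta$ of $S$ for all $s\in[0,\sigma]$.
\end{itemize}
Let $\tau$ be the infimum of those $\tau'\in[\delta/L,\sigma]$ for which $\Sigma_{s-1}$ is a graph over $S$ with gradient at most $\frac1{20}$ for all $s\in[\tau',\sigma]$. By continuity of the tangent planes, the nearest point projection $\Sigma_{\tau-1}\to S$ is a local diffeomorphism, and hence a diffeomorphism. So $\Sigma_{\tau-1}=\Sigma_{w'}$ with $|w'|\leq\eta$ and $|\nabla w'|\leq\frac1{20}$. Moreover, either $\tau=\delta/L$ or $\max|\nabla w'|=\frac1{20}$.

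Apply the similarity of Lemma \ref{BalanceLem} to both $\Sigma_{\tau-1}$ and $\Sigma$. The former becomes a balanced graph $\Sigma_w$. As the entropy is invariant under similarities and monotone along the flow, $F[\Sigma_w]\leq\lambda_2+\delta$. So Proposition \ref{GraphProp} applies to $w$.

By \eqref{CurvEqn}, $|\nabla^2w|\leq C/\sqrt\tau$. If $\tau>\delta/L$, then $\max|\nabla w|\geq\frac1{40}$, and so $|\nabla w|\geq\frac1{80}$ on a disk of radius $c\sqrt\tau$. Thus, in either case,
$$
\tau\leq C\kappa^2+C\int_S|\nabla w|^4.
$$
By \eqref{CurvEqn} again, the flow provides a diffeomorphism $\Sigma_w\to\Sigma$ which moves points by at most
\begin{equation}\label{MoveEqn}
C\sqrt\tau\leq C\kappa+C\left(\int_S|\nabla w|^4\right)^{1/2}\leq C\kappa+\frac1{2\kappa}\int_S|\nabla w|^4.
\end{equation}

Let $z\in\cA$ attain $R(w)$. By Proposition \ref{GraphProp},
$$
\|z\|_{C^1}\leq C\|z\|_{L^2}\leq C\left(R(w)+\|w\|_{L^2}\right)\leq C\sqrt{\delta L}.
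$$
The obvious diffeomorphism $\Sigma_z\to\Sigma_w$ moves points by at most $R(w)$. Further, $z$ is the normal part of an infinitesimal similarity $Y$ of size $O(\sqrt{\delta L})$. Flow $S$ within itself by $-Y^\top$ for unit time, and then flow by $Y$ for unit time. This parametrizes a round sphere $S'$ of radius $2+O(\sqrt{\delta L})$, and it agrees with the parametrization of $\Sigma_z$ up to $O(\delta L)$.

Compose the diffeomorphisms $S'\to\Sigma_z\to\Sigma_w\to\Sigma$. By \eqref{MoveEqn} and Proposition \ref{GraphProp}, and since $\delta L\leq C\kappa$, the composition moves points by at most $\sqrt{e\delta L_*}+C\kappa$. Dividing by $\rho(S')$ and squaring gives
\begin{equation}\label{FinalEqn}
D(\Sigma)^2\leq D_0^2:=\frac e4\,\delta\left(L-\log L+C\right).
\end{equation}
Since $2\log(1/D_0)=L-\log L+O(1)$, we have $D_0^2\leq\frac e2\delta\log(K/D_0)$ for every sufficiently large universal $K$. The function $x^2/\log(K/x)$ is increasing on $(0,K)$, so \eqref{MainEqn} follows.

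If $\delta>\delta_0$, then \eqref{MainEqn} holds as soon as $\log K\geq1/\delta_0$, because $D(\Sigma)\leq1$. As $d\leq D$, the inequality for $d$ holds for all two-spheres too. Finally, by \cite[Corollary 1.3]{BW2}, a closed surface in $\Real^3$ which is not a two-sphere has entropy greater than $\lambda_1$. It therefore satisfies the inequality for $d$ once $\log K\geq1/(\lambda_1-\lambda_2)$. \qed

\section{Sharpness of the Inequality}
\begin{proof}[Proof of Theorem \ref{SharpThm}]
Fix a small universal $\epsilon>0$. For small $h>0$ set
$$
M=\log\frac1h,\qquad r_1=\frac1M,\qquad r_0=\frac h{\epsilon M}.
$$
Choose $p_\pm\in S$ at geodesic distance $3r_1$ from each other. In terms of the geodesic distance $r$ from $p_\pm$, let $\chi_\pm$ equal $1$ for $r\leq r_0$, equal $0$ for $r\geq r_1$, and equal $\log(r_1/r)/\log(r_1/r_0)$ in between. Let $u=h(\chi_+-\chi_-)$. As $\log(r_1/r_0)=M+\log\epsilon$, we have $|u|\leq h$, $u(p_\pm)=\pm h$, $|\nabla u|\leq2\epsilon$ and
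\begin{equation}\label{SpikeEqn}
\int_Su^2\leq\frac{Ch^2}{M^2},\qquad\int_S|\nabla u|^2\leq\frac{4\pi h^2}M+\frac{Ch^2}{M^2}.
\end{equation}
Smooth $u$ slightly, keeping these properties, and let $\Sigma_h\subset\Real^3$ be its graph.

We first estimate the entropy. For $\zeta=(\yY,s)\in\Real^3\times(-1,\infty)$, let $F_\zeta$ denote the integral of $\Phi_{\yY,s}(\cdot,-1)$ over a surface, so that $\lambda=\sup_\zeta F_\zeta$. By \cite[Lemma 7.10]{CMGen}, the function
$$
F_\zeta[S]=\frac4{|\yY|}\,e^{-\frac{4+|\yY|^2}{4(1+s)}}\sinh\frac{|\yY|}{1+s}=\lambda_2\left(1-\frac{s^2}2-\frac{|\yY|^2}{12}+O(|\zeta|^3)\right)
$$
stays a definite amount below $\lambda_2$ outside any neighborhood of $\zeta=0$. The $\Sigma_h$ have uniformly bounded area ratios. If $\epsilon$ is small, then in balls below a fixed radius they are graphs of small slope over planes, with area ratios at most $1.1$. So $F_\zeta[\Sigma_h]\leq1.2$ when $1+s\leq c$. For $1+s\geq c$, we have $F_\zeta[\Sigma_h]\to F_\zeta[S]$ uniformly as $h\to0$. Hence only $\zeta$ near $0$ matter.

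By \eqref{JacEqn}, $J_u\leq a+\frac12|\nabla u|^2$. The derivative of $ae^{-a}$ with respect to $u$ vanishes at $u=0$. So, for $\zeta$ near $0$,
$$
F_\zeta[\Sigma_h]\leq\lambda_2-c|\zeta|^2+C\int_S\left(|\zeta||u|+u^2\right)+\left(\frac1{8\pi e}+C|\zeta|+Ch\right)\int_S|\nabla u|^2.
$$
Maximizing in $\zeta$ and using \eqref{SpikeEqn} gives
\begin{equation}\label{UpperEqn}
\lambda[\Sigma_h]-\lambda_2\leq\frac{h^2}{2eM}\left(1+\frac CM\right).
\end{equation}

We next estimate the distance. Comparison with $S$ gives $d(\Sigma_h)\leq h/2$. Let $S'\subset\Real^N$ be any round sphere, with center $\yY$ and radius $\rho$, for which $\dist_H(\Sigma_h,S')\leq\rho h$. Comparing diameters shows that $\rho=2+O(h)$. So $|p-\yY|=2+O(h)$ for all $p\in S$. Applying this to $p$ and $-p$ shows that the projection of $\yY$ to $\Real^3$ is $O(h)$. Therefore the points $\xX_\pm=(1\pm\frac h2)p_\pm$ of $\Sigma_h$ satisfy
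$$
|\xX_+-\yY|^2-|\xX_--\yY|^2=8h-2(\xX_+-\xX_-)\cdot\yY=8h+O(h/M).
$$
Hence $|\xX_+-\yY|-|\xX_--\yY|=2h+O(h/M)$. Both distances differ from $\rho$ by at most $\dist_H(\Sigma_h,S')$. It follows that
$$
\frac h2\left(1-\frac CM\right)\leq d(\Sigma_h)\leq\frac h2.
$$
In particular, $M=\log(1/d(\Sigma_h))+O(1)$, and \eqref{UpperEqn} gives
$$
\lambda[\Sigma_h]-\lambda_2\leq\frac2e\,\frac{d(\Sigma_h)^2}{\log(1/d(\Sigma_h))-C}.
$$
This is the theorem, with $k=e^{-C}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem{AA} W.~K. Allard and F.~J. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. 34 (1976).
\bibitem{AB} B.~Andrews and C.~Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. 85 (2010).
\bibitem{BW1} J.~Bernstein and L.~Wang, \emph{A sharp lower bound for the entropy of closed hypersurfaces up to dimension six}, Invent. Math. 206 (2016).
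\bibitem{BW2} J.~Bernstein and L.~Wang, \emph{A topological property of asymptotically conical self-shrinkers of small entropy}, Duke Math. J. 166 (2017).
\bibitem{BW3} J.~Bernstein and L.~Wang, \emph{Hausdorff stability of the round two-sphere under small perturbations of the entropy}, arXiv:1608.02314.
\bibitem{CIMW} T.~H. Colding, T.~Ilmanen, W.~P. Minicozzi II and B.~White, \emph{The round sphere minimizes entropy among closed self-shrinkers}, J. Differential Geom. 95 (2013).
\bibitem{CMGen} T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012).
\bibitem{CMComp} T.~H. Colding and W.~P. Minicozzi II, \emph{Complexity of parabolic systems}, Publ. Math. IH\'ES 132 (2020).
\bibitem{Ecker} K.~Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.
\bibitem{Fuglede} B.~Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\Real^n$}, Trans. Amer. Math. Soc. 314 (1989).
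\bibitem{HHN} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and N.~Nadirashvili, \emph{On the multiplicity of eigenvalues of the Laplacian on surfaces}, Ann. Global Anal. Geom. 17 (1999).
\bibitem{Huisken} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).
\bibitem{Ilmanen1} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994).
\bibitem{Ilmanen2} T.~Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint, 1995.
\bibitem{Osserman} R.~Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly 86 (1979).
\bibitem{Sevennec} B.~S\'evennec, \emph{Multiplicity of the second Schr\"odinger eigenvalue on closed surfaces}, Math. Ann. 324 (2002).
\bibitem{SW1} S.~Wang, \emph{Round spheres are Hausdorff stable under small perturbation of entropy}, arXiv:1704.08900.
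\bibitem{SW2} S.~Wang, \emph{Entropy rigidity for self-shrinking two-spheres in arbitrary codimension}, arXiv:2612.04083.
\bibitem{White} B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005).
\end{thebibliography}
\end{document}
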